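\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Short Proofs for Local Search in Sparse Tensor PCA]{Short Proofs for Almost-Optimal Local Search\\ in Sparse Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovig, Sheehan, Tsirkas and Zadik designed local-search methods for sparse tensor PCA that work within polylogarithmic factors of the conjectured computational threshold. We give a short, self-contained proof of all four parts of their main result, for the same algorithms and in the same parameter ranges. Three parts follow from union bounds and an elementary drift computation. For the fourth, which concerns greedy search with random thresholds, we treat the acceptance tests as adaptive linear queries to one Gaussian vector. One lemma about such queries, together with the sign symmetry of the noise, replaces Gaussian cloning and the multiscale random-walk analysis. The argument never requires the tests to be independent.
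\end{abstract}

\maketitle

\section{Introduction}

For many high-dimensional estimation problems there is a precise conjecture for the weakest signal that can be recovered in polynomial time. The estimators known to reach this limit are usually spectral or based on thresholding. Local search is harder to analyze, because each step reuses the noise that produced the current state.

Sparse tensor PCA is a test case. Low-temperature local Markov chains can need a polynomially stronger signal there than the best efficient estimators \cite{CSZ}. Lovig, Sheehan, Tsirkas and Zadik \cite{LSTZ} proposed other local methods that close this gap. The purpose of this paper is to prove their guarantees in a few pages.

\subsection{Sparse Tensor PCA: model and background}\

\textbf{Model.} Fix $r\ge2$. The signal $\theta\in\{-1,0,1\}^n$ has support $K$ of size $k$, and we observe
\[
Y=\mu\,\theta^{\otimes r}+W,\qquad \mu=\lambda/k^{r/2},
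\]
where the $n^r$ entries of $W$ are independent standard Gaussians. We treat $\theta$ as fixed. Our results therefore hold under the binary prior, where $\theta\in\{0,1\}^n$, or the Rademacher prior, as appropriate.

\textbf{Computational thresholds.} Up to logarithms, efficient recovery is believed to require $\lambda\ge k^{r/2}$ when $k=O(\sqrt n)$. When $k=\Omega(\sqrt n)$, the conjectured threshold is $n^{(r-1)/2}/k^{r/2-1}$ for the binary prior and $n^{r/4}$ for the Rademacher prior; see \cite{LZ,LSTZ}.

\textbf{Local methods.} The algorithms of \cite{LSTZ} change one coordinate at a time and are guided by
\[
H_{\beta,\gamma}(\sigma)=\ip{\sigma^{\otimes r}}{Y}-\gamma\|\sigma\|_0^\beta .
\]

\subsection{Main Contribution}
The main result of \cite{LSTZ} is that these algorithms reach the three thresholds above, the last one for odd $r$. It consists of Theorems 2.1, 2.4, 2.5 and 2.7 of that paper. We prove all four and use none of its lemmas.

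\textbf{The sparser case.} The search only visits restrictions of $\theta$ to subsets of $K$. At such states a bound on the largest entry of $W$ decides every move, so no other part of the landscape needs study.

\textbf{The denser binary case.} For the first stage, a leave-one-out argument replaces the exposure process, stochastic domination and martingale estimates. It shows that no coordinate of $K$ is lost. For the second stage, the overlap stays large simply because the objective increases, and the Hamming distance to $\theta$ contracts in expectation. This removes the Hanson--Wright inequality, the canonical-paths theorem and two couplings. It also lowers the number of steps to $O(n\log n)$.

\textbf{The denser Rademacher case.} This is the hardest part. We show that the tests reveal little about any one slice of $W$, so the noise in each test stays small. We then compare the start of the run with a run that has no signal. In the latter the state is uniform by symmetry, and a change of measure shows that in the true run the noise cannot cancel the signal. A single drift inequality then carries the overlap through all scales.

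\subsection{Further Comparison with Previous Work}
The proof for random thresholds in \cite{LSTZ} rests on Lemma 8.13 there, which says that the noise terms in the tests are exactly independent. We could not justify that step. Its proof uses one Gaussian variable for the contribution of $W$ to all tests at a given coordinate. That contribution is $\ip AW$ for a unit tensor $A$ which changes with the state. For fixed directions $A,A'$ at the same coordinate, the two test statistics have covariance $\ip A{A'}-1$. This vanishes only when $A=A'$, and equals $-2$ for a move and its reversal. Our proof allows for this dependence, and also for the dependence of the initialization on $W$.

The closest later work is by Das and Schramm \cite{DS1,DS2}, who reach the threshold for non-sparse tensor PCA with averaged, annealed Glauber and Langevin dynamics. They too must control the drift of the overlap caused by the noise, as we do in Lemma \ref{lem:drift}, and we claim no priority for doing so. Their theorems concern different dynamics and give correlation $1-o(1)$ with a dense signal, so they do not contain the results proved here.

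Our tools have known sources. Conditioning on adaptive Gaussian measurements was used by Bolthausen \cite{Bol}, and for tensor power iteration in \cite{HHYC,WZ}. Part (a) of Lemma \ref{lem:query} is an instance of the method of mixtures \cite{PKL,APS}, and part (b) is a truncated second-moment bound of the kind used in \cite{SER}. That noisy answers limit the bias of adaptive queries is a principle of adaptive data analysis \cite{RZ}. The sign symmetry is the gauge symmetry of spin glasses \cite{Nis}. The algorithms are all from \cite{LSTZ}, which builds on \cite{FR,GJX} for peeling and on \cite{ADGM} for the homotopy initialization and noise injection.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $d_H$ for Hamming distance. Two states are neighbors if $d_H=1$. For $I=(i_1,\dots,i_r)$ we put $\sigma_I=\sigma_{i_1}\cdots\sigma_{i_r}$, and $e_I$ is the corresponding basis tensor. The state after $t$ steps is $S_t$, and $m_t=\ip{S_t}\theta$ is its overlap. Throughout, $n$ is large, ``w.h.p.'' means with probability $1-o(1)$, and $c>0$ is a constant that may change between occurrences. We use the bound $\PP(|g|>x)\le e^{-x^2/2}$ for $g\sim\mathcal N(0,1)$, and the inequalities of Chernoff, Hoeffding and Doob.

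\section{Main Results}

\emph{Greedy search} moves to the best neighbor as long as this strictly increases the objective. \emph{Randomized greedy search} proposes a uniformly random neighbor and accepts it if the objective strictly increases. As in the proofs of \cite{LSTZ}, each proposal counts as one step.

\subsection{Sparser regime, all tensor powers and both priors}

\begin{thm}[{cf.\ \cite[Theorem 2.1]{LSTZ}}]\label{thm:sparse}
Let $\gamma=C_\gamma\sqrt{\log n}$ and $\lambda\ge C_\lambda k^{r/2}\sqrt{\log n}$, where $C_\gamma>\sqrt{2r+2}$ and $C_\lambda>C_\gamma+\sqrt{2r+2}$. Suppose $S_0\in\{-1,0,1\}^n$ has $\|S_0\|_0=\ip{S_0}\theta=2$. With probability at least $1-2/n$, greedy search for $H_{r,\gamma}$ on $\{-1,0,1\}^n$ stops at $\theta$ after $k-2$ moves, and randomized greedy search is at $\theta$ from step $\lceil4n\log n\rceil$ on.
\end{thm}

\subsection{Denser regime, all tensor powers and binary prior}
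Let $Q=\max\{Y,0\}$ entrywise, and for $P\subseteq[n]$ put $d_i(P)=\sum_{J\in P^{r-1}}Q_{i,J}$. \emph{Peeling} starts from $P=[n]$ and repeatedly deletes the $i\in P$ with the smallest $d_i(P)$, breaking ties by index, until $|P|=\lfloor3k/2\rfloor$.

\begin{thm}[{cf.\ \cite[Theorem 2.4]{LSTZ}}]\label{thm:peel}
Let $\theta$ be binary, $k\le2n/3$ and $\lambda\ge10\,n^{(r-1)/2}k^{1-r/2}\sqrt{\log n}$. With probability at least $1-2/n$, the set returned by peeling contains $K$.
\end{thm}

The second stage runs on $\mathcal S=\{\sigma\in\{0,1\}^n:\|\sigma\|_0\le3k/2\}$ and proposes only neighbors in $\mathcal S$.

\begin{thm}[{cf.\ \cite[Theorem 2.5]{LSTZ}}]\label{thm:boost}
Let $\theta$ be binary and $k\to\infty$. Let $\gamma=C_\gamma\sqrt{\log n}$ and $\lambda\ge C_\lambda\sqrt{k\log n}$, with $C_\gamma$ large in terms of $r$, and $C_\lambda$ large in terms of $r$ and $C_\gamma$. Let $S_0\in\mathcal S$, which may depend on $Y$, satisfy $m_0\ge k/8$. For any $N\ge8n\log n$, randomized greedy search for $H_{(r+1)/2,\gamma}$ on $\mathcal S$ has $S_N=\theta$ with probability at least $1-4/n$.
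\end{thm}

Since $n^{(r-1)/2}k^{1-r/2}\ge\sqrt k$, this covers the range of $\lambda$ in \cite{LSTZ}. The guarantees there are overlap $k/8$ after peeling, and success probability $2/3$ after $\Theta(nk^{(r+1)/2})$ steps.

\subsection{Denser regime, odd tensor powers and Rademacher prior}
Let $r\ge3$ be odd. Call a tuple \emph{paired} if it has the form $(j,j_1,j_1,\dots,j_{(r-1)/2},j_{(r-1)/2})$. Let $T_j$ be $n^{-(r-1)/4}$ times the sum of the $e_I$ over paired tuples with first entry $j$. The $T_j$ are orthonormal. The \emph{homotopy initialization} is $(S_0)_j=\operatorname{sign}\ip{T_j}Y$.

A search \emph{with random thresholds} and parameter $M$ draws independent $G_i^p\sim\mathcal N(0,M)$ for $i\in[n]$, $p\in[M]$, and sets $Z_i^p=G_i^p-\frac1M\sum_{p'}G_i^{p'}$. It proposes uniformly random neighbors. The $p$-th proposal $\sigma\to\sigma'$ at coordinate $i$ is accepted if
\begin{equation}\label{eq:test}
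H(\sigma')-H(\sigma)>\|\sigma'^{\otimes r}-\sigma^{\otimes r}\|\,Z_i^p .
\end{equation}
The algorithm has two such stages, with independent thresholds.
\begin{itemize}
\item \emph{Stage one} starts at $S_0$ and runs on $\{-1,1\}^n$ with $H=H_{(r+1)/2,0}$ and parameter $M_1$. It ends when a proposal would need an $(M_1+1)$-st threshold.
\item \emph{Stage two} continues on $\{-1,0,1\}^n$ with $H=H_{(r+1)/2,\gamma}$ and parameter $M_2$. It makes $\lceil nM_2/2\rceil$ proposals, as in \cite[Section 8]{LSTZ}.
\end{itemize}

\begin{thm}[{cf.\ \cite[Theorems 2.7 and 8.1]{LSTZ}}]\label{thm:main}
Let $r\ge3$ be odd and $k=\Omega(\sqrt n)$. Let $M_1=\Theta(\log^4n)$, $25\log n\le M_2=O(\log n)$ and $2\sqrt{M_2\log n}\le\gamma=O(\log n)$. There is a constant $C_\lambda$ such that, if $\lambda\ge C_\lambda n^{r/4}\log^{5/2}n$, the two-stage algorithm outputs $\theta$ w.h.p. It takes $O(n\log^4n)$ steps.
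\end{thm}

The explicit values of $M_1,M_2,\gamma$ in \cite[Theorem 8.1]{LSTZ} satisfy these conditions. The proof also covers the lazy form of stage two used there, which may propose to leave a coordinate unchanged.

\section{Proof of Theorem \ref{thm:sparse}}

Put $L=\sqrt{(2r+2)\log n}$, so that $\gamma>L$ and $\mu>\gamma+L$. With probability at least $1-1/n$ all entries of $W$ have absolute value at most $L$. Assume this, and write
\[
H_{r,\gamma}(\sigma)=\mu\ip\sigma\theta^r+\sum_{I\in\supp(\sigma)^r}(\sigma_IW_I-\gamma).
\]
Call $\sigma\ne0$ a \emph{fragment} if $\sigma_i\in\{0,\theta_i\}$ for all $i$. Take a fragment with $s$ nonzero entries and change a zero entry $\sigma_i$ to $\pm1$. The sum gains $D=(s+1)^r-s^r$ terms, each in $[-\gamma-L,-\gamma+L]$. If the new value is $\theta_i$, the signal term gains $\mu D$ and the objective rises. Otherwise the signal term does not increase and the objective falls.

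Now let $\sigma$ be a fragment with at least two nonzero entries, and apply this to $\sigma$ with coordinate $i$ set to zero. For $i\in K$ the objective ranks the values of coordinate $i$ in the strict order $\theta_i,0,-\theta_i$. For $i\notin K$ it ranks $0$ first. So the improving moves from $\sigma$ are exactly those that fill in a missing entry of $\theta$.

Both searches therefore stay among fragments, and greedy search stops at $\theta$ after $k-2$ moves. Randomized greedy search proposes each missing entry with probability $1/(2n)$ per step. After $4n\log n$ steps, some entry is still missing with probability at most $kn^{-2}\le1/n$. \qed

\section{Proof of Theorem \ref{thm:peel}}

For fixed $P$, the degree $d_i(P)$ is an $n^{(r-1)/2}$-Lipschitz function of the slice $(W_{i,J})_J$. An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $x$ with probability at most $2e^{-x^2/(2L^2)}$ \cite[Theorem 5.6]{BLM}. So, with $\bar d_i(P)=\EE d_i(P)$ and $x=\sqrt{6n^{r-1}\log n}$,
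\begin{equation}\label{eq:deg}
|d_i(P)-\bar d_i(P)|\le x
\end{equation}
fails with probability at most $2n^{-3}$.

For each $i$, consider the peeling run that is forbidden to delete $i$. It never evaluates $d_i$, so it is independent of the slice $(W_{i,J})_J$. It also visits every set of the true run that contains $i$. By a union bound over $i$ and time, with probability at least $1-2/n$, \eqref{eq:deg} holds for every set $P$ of the true run and every $i\in P$.

Let $f(u)=\EE\max\{u+g,0\}$ for $g\sim\mathcal N(0,1)$. Then $f(\mu)-f(0)\ge\mu/2$, and for $P\supseteq K$,
\[
\bar d_i(P)=f(0)|P|^{r-1}+\theta_i\,(f(\mu)-f(0))\,k^{r-1}.
\]
By hypothesis $\mu k^{r-1}/2>2x$. Hence, whenever $P\supsetneq K$, every coordinate in $K$ has larger degree than every coordinate in $P\setminus K$. No coordinate of $K$ is ever deleted. \qed

\section{Proof of Theorem \ref{thm:boost}}

Put $\kappa=k^{(r-1)/2}\sqrt{\log n}$, so that $\mu k^{r-1}\ge C_\lambda\kappa$. Let $\Delta_i(\sigma)$ be the change in $\sigma^{\otimes r}$ when bit $i$ is flipped.

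\begin{lem}\label{lem:few}
There is $C_0=C_0(r)$ such that, with probability at least $1-3/n$, every $\sigma\in\mathcal S$ satisfies:
\begin{enumerate}
\item[(a)] $|\ip{\sigma^{\otimes r}}W|\le C_0k\kappa$;
\item[(b)] at most $d_H(\sigma,\theta)/8$ coordinates $i$ have $|\ip{\Delta_i(\sigma)}W|>C_0\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:boost}]
Fix $W$ as in the lemma. The objective never decreases, so for all $t$,
\[
\mu m_t^r\ge\mu(k/8)^r-\bigl(2C_0+(3/2)^{(r+1)/2}C_\gamma\bigr)k\kappa\ge\mu(k/10)^r .
\]
Thus $k/10\le m_t\le\|S_t\|_0\le3k/2$. At such a state a flip changes the penalty by $\Theta(C_\gamma\kappa)$, and a flip in $K$ changes the signal term by $\Omega(C_\lambda\kappa)$. The implied constants depend only on $r$. So, outside the exceptional coordinates in (b), the signal decides the flips in $K$ and the penalty decides the others. In both cases the flip is accepted exactly when it reduces $d=d_H(S_t,\theta)$.

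At least $d/2$ of the $d$ correcting flips stay in $\mathcal S$. Indeed, all of them do if $\|S_t\|_0<k$, and otherwise at least half of them are deletions. Hence at least $3d/8$ neighbors would be accepted and lower $d$, while at most $d/8$ would be accepted and raise it. This gives
\[
\EE[d_H(S_{t+1},\theta)\mid S_t]\le\Bigl(1-\frac1{4n}\Bigr)d_H(S_t,\theta),
\]
and so $\PP(S_N\ne\theta)\le ne^{-N/(4n)}\le1/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
In (a) there are at most $n^{3k}$ centered Gaussians, each of variance at most $(3k/2)^r$. For large $C_0$ the failure probability is at most $1/n$.

For (b), fix $d=d_H(\sigma,\theta)$ and put $q=\lfloor d/8\rfloor+1$. A failure gives $q$ coordinates and signs with $\ip{\sum_i\pm\Delta_i(\sigma)}W>qC_0\kappa$. The tensor $\Delta_i$ is supported on tuples containing $i$, so each tuple occurs in at most $r$ summands. The variance is therefore at most $r\sum_i\|\Delta_i\|^2\le qr^2(3k)^{r-1}$, and for large $C_0$ the probability is at most $n^{-12q}$. There are at most $n^d(2n)^q\le n^{10q}$ choices of $\sigma$, coordinates and signs. Summing over $0\le d\le n$ gives at most $2/n$.
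\end{proof}

\section{Adaptive Gaussian Queries}

\subsection{Intuition}
Each test \eqref{eq:test} evaluates a linear function of $W$ and the thresholds, chosen in the light of earlier tests. The algorithm can learn about the noise only within the span of these functions. Because the thresholds are large, this span is almost orthogonal to most directions of $W$. The next lemma turns this into two estimates.

\subsection{The query lemma}
Let $\Xi$ be a standard Gaussian vector in a Euclidean space. A \emph{query scheme} produces answers
\[
X_t=\ip{q_t}\Xi+b_t,\qquad t=1,\dots,N,
\]
where the query $q_t$ and the shift $b_t$ are measurable functions of $X_1,\dots,X_{t-1}$. Let $\Pi$ be the orthogonal projection onto the span of the queries, and let $\Gamma$ be their Gram matrix. Both are random. Let $\PP_0$ be the law of the answers when the same query functions are used with all shifts zero.

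\begin{lem}\label{lem:query}\
\begin{enumerate}
\item[(a)] Let $P$ be the orthogonal projection onto a fixed subspace $E$, and let $a=a(X)\in E$ have $\|a\|\le1$. For $x>0$, with probability at least $1-e^{-x}$,
\[
\ip a\Xi^2\le2\tr(P\Pi)+2+4x .
\]
\item[(b)] Suppose the queries are always linearly independent. For every measurable $\mathcal E\subseteq\mathbb R^N$ and $B\ge0$,
\[
\PP\bigl(X\in\mathcal E,\ b^\top\Gamma^{-1}b\le B\bigr)\le\bigl(e^B\,\PP_0(\mathcal E)\bigr)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Orthonormalize the queries in order to get $u_1,\dots,u_N$, with $u_t=0$ if $q_t$ lies in the span of the earlier ones. By induction on $t$, given $X_1,\dots,X_{t-1}$, the component of $\Xi$ in the span of $q_1,\dots,q_{t-1}$ is known, and the other component is standard Gaussian in the orthogonal complement. In particular, $\ip{u_t}\Xi$ is conditionally $\mathcal N(0,1)$ when $u_t\ne0$.

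(a) Append $a$ as a last query. This raises $\tr(P\Pi)$ by at most $1$ and makes $\Pi a=a$. For fixed $y$, successive conditioning gives
\[
\EE\exp\bigl(\ip y{\Pi\Xi}-\tfrac12\|\Pi y\|^2\bigr)
=\EE\prod_t\exp\bigl(\ip y{u_t}\ip{u_t}\Xi-\tfrac12\ip y{u_t}^2\bigr)=1 .
\]
Average this over a standard Gaussian $y\in E$. With $v=P\Pi\Xi$ and $D=P\Pi P$, so that $0\preceq D\preceq I$, we get
\[
1=\EE\,\det(I+D)^{-1/2}\exp\bigl(\tfrac12v^\top(I+D)^{-1}v\bigr)\ge\EE\exp\bigl(\tfrac14\|v\|^2-\tfrac12\tr D\bigr).
\]
Now apply Markov's inequality, and note that $|\ip a\Xi|=|\ip av|\le\|v\|$.

(b) Along a sequence of answers $x$, each conditional density is the same as if the queries and shifts had been fixed in advance at their values on $x$. So $X$ has density $p_b(x)=\varphi_{\Gamma(x)}(x-b(x))$, where $\varphi_\Gamma$ is the $\mathcal N(0,\Gamma)$ density. The shifts $0$ and $2b$ likewise give probability densities $p_0$ and $p_{2b}$. Completing the square shows $p_b^2=e^{b^\top\Gamma^{-1}b}\,p_0\,p_{2b}$. The probability in question is thus at most $e^{B/2}\int_{\mathcal E}\sqrt{p_0p_{2b}}$, and Cauchy--Schwarz finishes the proof.
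\end{proof}

\section{Proof of Theorem \ref{thm:main}: Search with Random Thresholds}

\subsection{Definitions and constants}
Write $M=M_1$ and
\[
\tau=\frac\lambda{n^{r/4}},\quad \rho=\frac{\tau n^{1/4}}{\sqrt k},\quad h(m)=\frac{\mu m^{r-1}}{n^{(r-1)/2}},\quad \Lambda=2\sqrt{M\log n},\quad \delta=\log^{-5/4}n .
\]
Here $\rho$ is the signal in each coordinate of the initialization, $h(m)$ is the order of the signal in a test at overlap $m$, and $\Lambda=\Theta(\log^{5/2}n)$ will bound the noise and threshold together. Substitution gives $h(k)=\tau(k/\sqrt n)^{(r-2)/2}$ and $h(\rho k)=\rho\tau^{r-1}$. For large $C_\lambda$ we have $\tau\ge\Lambda$ and
\begin{equation}\label{eq:h}
h(k/2)\ge\Lambda,\qquad\qquad kh(m)\ge4^{2-r}\Lambda^2m\quad\text{for }m\ge\rho k/4 .
\end{equation}
We also record that
\begin{equation}\label{eq:T}
\ip{T_j}{\sigma^{\otimes r}}=n^{-(r-1)/4}\,\sigma_j\,\|\sigma\|_0^{(r-1)/2},\qquad\text{so}\qquad \ip{T_j}Y=\ip{T_j}W+\rho\theta_j .
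\end{equation}

\textbf{Moves.} For a move $\sigma\to\sigma'$ at coordinate $i$, put $V=\|\sigma'^{\otimes r}-\sigma^{\otimes r}\|$, and call $A=(\sigma'^{\otimes r}-\sigma^{\otimes r})/V$ its \emph{direction}. Let $s$ be the size of the larger support; we will always have $s\ge k$. Then $V^2=s^r-(s-1)^r$ for an insertion or deletion, and $V^2=2(s^r-(s-2)^r)$ for a sign flip. Hence
\begin{equation}\label{eq:A}
|A_I|\le s^{-(r-1)/2},\quad\text{and $A_I=0$ unless $I$ contains $i$ and lies in the larger support.}
\end{equation}
A sign flip with threshold $Z$ is accepted exactly when
\begin{equation}\label{eq:X}
\ip AW-Z+b>0,\qquad b=\mu\ip A{\theta^{\otimes r}} .
\end{equation}
If $i\notin K$ then $b=0$. If $i\in K$, then $b>0$ for a correcting flip and $b<0$ otherwise, because $r$ is odd. For $i\in K$ in stage one, at overlap $m\ge\sqrt k$, we have $|b|=\mu|(m\pm2)^r-m^r|/V=(\sqrt r+o(1))h(m)$. In particular,
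\begin{equation}\label{eq:b}
h(m)\le|b|\le r\,h(m).
\end{equation}

\textbf{Tests as queries.} Let $\Xi$ consist of $W$ and the variables $G_i^p$ of both stages, scaled to unit variance. By \eqref{eq:T}, the initialization makes the queries $T_j$ with shifts $\rho\theta_j$. The test \eqref{eq:X} makes the query $q$ given by $\ip q\Xi=\ip AW-Z$, with shift $b$. Thresholds of different coordinates or stages are independent. For one coordinate in stage one,
\begin{equation}\label{eq:var}
\operatorname{Var}\Bigl(\sum_pc_pZ_i^p\Bigr)=M\|c\|^2-\Bigl(\sum_pc_p\Bigr)^2\ge(M-\|c\|_0)\,\|c\|^2 ,
\end{equation}
and the same holds in stage two with $M_2$ in place of $M$.

\textbf{The reference run.} Generate each proposal of stage two from a uniform coordinate and a fair coin. At a nonzero entry the coin chooses between deletion and sign flip, and at a zero entry it chooses the sign. (In the lazy form there is a third outcome, which does nothing.) From now on, ``the proposals'' means these coordinates and coins together with the coordinates proposed in stage one. They are independent of $\Xi$.

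The \emph{reference run} is the true run in stage one. In stage two it rejects every move in $K$. Outside $K$ it accepts deletions, rejects insertions, and applies the true test \eqref{eq:X} to sign flips. Its supports, and the times at which it makes tests, depend only on the proposals.

\subsection{Proving Theorem \ref{thm:main}}
We use three lemmas. The first concerns only the proposals and is proved in Section \ref{sec:deferred}. The other two are proved in Section \ref{sec:key}.

\begin{lem}[Proposal counts]\label{lem:counts}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] No coordinate occurs more than $M/4$ times among the first $3n\log n$ proposals, so all of these belong to stage one. Every coordinate is proposed at some step in $(n,3n\log n]$. At most $2\delta k$ of the first $\delta n$ proposals lie in $K$.
\item[(b)] Let $n_j$ be the number of tests at $j$ in stage one. At most $\log n$ coordinates have $n_j=M$, and at most $\sqrt n$ have $n_j\ge M-\log^{9/4}n$.
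\item[(c)] In stage two of the reference run, each coordinate is proposed fewer than $M_2$ times and every coordinate outside $K$ is deleted. Moreover $\sum_t1/s_t\le\log^{3/2}n$, where the sum is over the tests of that stage and $s_t$ is the support size.
\end{enumerate}
\end{lem}

\begin{lem}[The noise stays small]\label{lem:noise}
W.h.p., $|\ip AW|=O(\log^{7/8}n)$ uniformly over the directions $A$ of all moves out of all states of the reference run.
\end{lem}

In stage one, let $U_t\in\{-1,1\}^n$ be the vector whose $i$-th entry is the value that coordinate $i$ would take if it were proposed next from $S_t$.

\begin{lem}[The overlap drifts upward]\label{lem:drift}
There is $c>0$ such that w.h.p.\ the following holds for all $t\le\delta n$. If $h(m_t)\le\Lambda$ and $\rho k/4\le m_\ell\le2m_t$ for all $\ell\le t$, then $\ip\theta{U_t}\ge c\Lambda m_t$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
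W.h.p.\ the conclusions of the three lemmas hold, and all thresholds of stage $j\in\{1,2\}$ have absolute value at most $\sqrt{3M_j\log n}$. Since $\sqrt3<2$, every proposal along the reference run then satisfies
\begin{equation}\label{eq:small}
|\ip AW-Z|<\Lambda\ \text{ in stage one},\qquad |\ip AW-Z|<\gamma\ \text{ in stage two}.
\end{equation}

\textbf{Step 1: some $t\le\delta n$ has $m_t\ge\sqrt k$ and $h(m_t)\ge\Lambda$.}
By \eqref{eq:T}, $m_0$ is a sum of $k$ independent signs with mean $2\Phi(\rho)-1\ge0.68\min(\rho,1)$, where $\Phi$ is the standard normal distribution function. As $\rho k\gg\sqrt k$, w.h.p.\ $m_0\ge\min(\rho,1)k/2$. If $\rho\ge1$, then $t=0$ works by \eqref{eq:h}. So let $\rho<1$, and put
\[
a_t=m_0+\frac1n\sum_{\ell<t}\bigl(\ip\theta{U_\ell}-m_\ell\bigr).
\]
Given $\Xi$, the process $m_t-a_t$, stopped if stage one ends, is a martingale in the proposals. Its increments have variance at most $4k/n$. By Doob's inequality, $|m_t-a_t|\le\sqrt k$ for all $t\le\delta n$, except with probability $4\delta$.

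Suppose $t\le\delta n$ and $a_0\le\dots\le a_t$. Since $a_0\ge\rho k/2\gg\sqrt k$, we have $m_\ell=(1+o(1))a_\ell$ for $\ell\le t$, and so $\rho k/4\le m_\ell\le2m_t$. If $h(m_t)\ge\Lambda$ we are done. Otherwise Lemma \ref{lem:drift} gives
\[
a_{t+1}\ge\Bigl(1+\frac{c\Lambda}{2n}\Bigr)a_t ,
\]
and the argument repeats. It cannot repeat $\lfloor\delta n\rfloor$ times, because $a_t\le2k$ and $\delta\Lambda\gg\log n$.

\textbf{Step 2: stage one finds the signs.}
From the time given by Step 1, \eqref{eq:b} and \eqref{eq:small} show that each proposal at $i\in K$ leaves that coordinate equal to $\theta_i$. The overlap cannot decrease, so this remains true. By Lemma \ref{lem:counts}(a), stage one ends at a state that agrees with $\theta$ on $K$.

\textbf{Step 3: stage two finds the support.}
We check that the true test makes the same decision as the reference run at each state of that run. Divide \eqref{eq:test} by $V$. An insertion or deletion changes the normalized penalty by $\bigl(\frac{r+1}{2\sqrt r}+o(1)\bigr)\gamma$, which lies between $\gamma$ and $r\gamma$.

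Outside $K$ the signal term does not change. So by \eqref{eq:small}, deletions are accepted and insertions are rejected, while sign flips use the true test by definition. A move in $K$ lowers the normalized signal term by at least $\mu(k^r-(k-1)^r)/V\ge h(k)/2\ge\Lambda$. As $\Lambda>(r+1)\gamma$, it is rejected.

The true run therefore equals the reference run, which ends at $\theta$ by Lemma \ref{lem:counts}(c). The number of steps is at most $n(M_1+M_2)$.
\end{proof}

\subsection{Proofs of Key Lemmas}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Condition on proposals that satisfy Lemma \ref{lem:counts}. The reference run is then a query scheme, with queries $T_j$ and $q_t$. Write $A_t$ for the direction in test $t$. Fix a coordinate $i$, and let $P$ project onto the span of the $e_I$ for which $I$ contains $i$ and is not paired. We claim that, whatever the answers,
\begin{equation}\label{eq:trace}
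\tr(P\Pi)=O(\log^{7/4}n).
\end{equation}

Let $J=\{i\}\cup\{j:n_j=M\}$. Consider the vectors $v=\sum_j\alpha_jT_j+\sum_tc_tq_t$ such that, for each $j\in J$, the coefficients of the stage-one tests at $j$ sum to zero. They form a subspace of codimension at most $|J|$ in the span of the queries. Let $\Pi'$ be the projection onto it.

Give a stage-one test at $j$ the weight $\nu_t=M$ if $j\in J$, and $\nu_t=M-n_j$ otherwise. Give stage-two tests the weight $\nu_t=1$. Keeping only the threshold component of $v$ and using \eqref{eq:var}, we get $\|v\|^2\ge\sum_t\nu_tc_t^2$. If $I$ is not paired, then $\ip{e_I}v=\sum_tc_t(A_t)_I$. Cauchy--Schwarz gives $\|\Pi'e_I\|^2\le\sum_t(A_t)_I^2/\nu_t$. Summing over $I$,
\[
\tr(P\Pi)\le|J|+\sum_t\frac{\|PA_t\|^2}{\nu_t}.
\]
The tests at $i$ contribute at most $1+M_2$. For a test at $j\ne i$, at most $r^2s_t^{r-2}$ tuples in the support contain both $i$ and $j$, so $\|PA_t\|^2\le r^2/s_t$ by \eqref{eq:A}. By Lemma \ref{lem:counts}, these tests contribute at most $r^2\log^{3/2}n$ in stage two, and at most
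\[
\frac{r^2}n\sum_j\frac M{\max(M-n_j,1)}\le\frac{r^2M}n\Bigl(\sqrt n+\frac n{\log^{9/4}n}\Bigr)=O(\log^{7/4}n)
\]
in stage one. Since $|J|\le1+\log n$, this proves \eqref{eq:trace}.

Now let $A$ be the direction of a move at $i$ from the state at a given time. Apply Lemma \ref{lem:query}(a) with $a=PA$ and $x=4\log n$. There are fewer than $n^3$ choices of time and move, so w.h.p.\ $|\ip{PA}W|=O(\log^{7/8}n)$ for all of them. The remainder $A-PA$ is supported on at most $rs^{(r-1)/2}$ paired tuples. By \eqref{eq:A}, $|\ip{A-PA}W|\le r\max_I|W_I|$, which is $O(\sqrt{\log n})$ w.h.p.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Condition on proposals that satisfy Lemma \ref{lem:counts}. Fix $t\le\delta n$ and an integer $m\in[\rho k/4,k]$ with $h(m)\le\Lambda$. Let $\mathcal A$ be the event that $m_t=m$ and $\rho k/4\le m_\ell\le2m$ for all $\ell\le t$. Put
\[
R=kh(m)/\Lambda,\qquad\text{so that } R\ge4^{2-r}\Lambda m\ \text{ by \eqref{eq:h}}.
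\]
Define $U^0$ like $U_t$, from the same state and thresholds, but with $b$ dropped from the $n$ tests \eqref{eq:X}. We bound $\ip\theta{U_t-U^0}$ and $\ip\theta{U^0}$ separately.

\textbf{The signal gains $cR$.}
The shift $b$ always favors $\theta_i$, so $\theta_i(U_t-U^0)_i\ge0$ for every $i$. For $i\in K$ this term equals $2$ when the threshold lies strictly between $\ip AW$ and $\ip AW+b$.

At least $k/2$ coordinates of $K$ have not yet been proposed. Condition on $W$ and on the thresholds of all coordinates that have been proposed; these determine $S_0,\dots,S_t$. Suppose that $\mathcal A$ holds and that $|\ip AW|\le\sqrt M$ for all flips from $S_t$. The first thresholds of the unproposed coordinates are still independent $\mathcal N(0,M-1)$ variables. By \eqref{eq:b}, each falls in its interval with probability at least $c\min(h(m)/\sqrt M,1)\ge c\,h(m)/\Lambda$. Chernoff's inequality gives
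\begin{equation}\label{eq:gain}
\ip\theta{U_t-U^0}\ge cR
\end{equation}
except with probability $e^{-cR}\le n^{-3}$.

\textbf{The noise loses $o(R)$.}
Consider the query scheme that consists of the initialization, the first $t$ tests, and the $n$ unshifted tests that define $U^0$. Under $\PP_0$ it describes the algorithm run on $Y=W$. For $\epsilon\in\{-1,1\}^n$, the map $W_I\mapsto\epsilon_IW_I$ preserves the law of $W$. It multiplies $S_0$ coordinatewise by $\epsilon$ and leaves every acceptance decision unchanged, so it multiplies $U^0$ by $\epsilon$. Thus $U^0$ is uniform on $\{-1,1\}^n$ under $\PP_0$, and for $y>0$,
\begin{equation}\label{eq:null}
\PP_0\bigl(\ip\theta{U^0}<-y\bigr)\le e^{-y^2/(2k)} .
\end{equation}

To transfer this to $\PP$ we bound $\Gamma$ from below. Let $v=\sum_j\alpha_jT_j+\sum_\ell c_\ell q_\ell$. Each coordinate has at most $M/2$ tests, so \eqref{eq:var} gives $M\|c\|^2\le2\|v\|^2$. By \eqref{eq:T}, $\ip{A_\ell}{T_j}=0$ unless test $\ell$ is at $j$. Hence $|\alpha_j|\le|\ip v{T_j}|+\sum_{\ell\text{ at }j}|c_\ell|$, and so $\|\alpha\|^2\le2\|v\|^2+M\|c\|^2\le4\|v\|^2$. Altogether $\|\alpha\|^2+M\|c\|^2\le6\|v\|^2$, that is,
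\[
\Gamma\succeq\tfrac16\operatorname{diag}(I_n,\,MI_{t+n}).
\]
The initialization has $k$ nonzero shifts, each of size $\rho$. At most $2\delta k$ tests have a nonzero shift, and on $\mathcal A$ these have size at most $r\,h(2m)$. So on $\mathcal A$,
\[
b^\top\Gamma^{-1}b\le B:=6\rho^2k+12\,\delta k\,r^2h(2m)^2/M .
\]
Take $y=\sqrt{2k(B+6\log n)}$. By \eqref{eq:null} and Lemma \ref{lem:query}(b), $\PP(\mathcal A,\ \ip\theta{U^0}<-y)\le n^{-3}$. Since $\sqrt{k\log n}\le\rho k\le4m$ and $\delta\log n\to0$,
\[
y=O\Bigl(\rho k+\sqrt{\delta/M}\;kh(m)+\sqrt{k\log n}\Bigr)=O\bigl(m+R\sqrt{\delta\log n}\bigr)=o(R).
\]

Together with \eqref{eq:gain}, this gives $\ip\theta{U_t}\ge cR\ge c\Lambda m$ on $\mathcal A$. Finally, take a union bound over the at most $n^2$ pairs $(t,m)$. The condition $|\ip AW|\le\sqrt M$ holds w.h.p.\ at all times at once, by Lemma \ref{lem:noise}.
\end{proof}

\section{Deferred Material}\label{sec:deferred}

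\begin{proof}[Proof of Lemma \ref{lem:counts}]
(a) A given coordinate has expected count at most $3\log n=o(M)$, and $K$ has expected count at most $\delta k\to\infty$. Chernoff's inequality gives the first and last claims. Some coordinate is missed during $(n,3n\log n]$ with probability at most $ne^{-2\log n}$.

(b) Generate the proposals as the rings of independent rate-one Poisson clocks $N_1,\dots,N_n$. Stage one ends at the first time $\zeta$ at which a clock rings for the $(M+1)$-st time. Call that clock the winner. Put $u_0=M-2\sqrt{M\log n}$. Chernoff's inequality gives $\PP(N_j(u_0)\ge M)\le e^{-(M-u_0)^2/(2M)}=n^{-2}$, so $\zeta\ge u_0$ w.h.p. For $u\ge u_0$ and integers $0\le y\le M$, the formula for Poisson probabilities gives
\[
\PP(N_j(u)=M-y)\le\eta^{y+1}\,\PP(N_j(u)=M+1),\qquad \eta=\frac{M+1}{u_0}=1+O(\log^{-3/2}n).
\]
Define $\zeta_j$ like $\zeta$ but ignoring clock $j$, so that $\zeta_j$ is independent of $N_j$. If $j$ is not the winner, then $\zeta_j=\zeta$ and $n_j=N_j(\zeta_j)$. If $N_j(\zeta_j)=M+1$, then $j$ is the winner. Therefore
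\[
\sum_j\PP\bigl(j\text{ is not the winner},\ n_j=M-y,\ \zeta\ge u_0\bigr)\le\eta^{y+1}\sum_j\PP\bigl(N_j(\zeta_j)=M+1\bigr)\le\eta^{y+1}.
\]
This is $O(1)$ for $y=0$, and its sum over $y\le\log^{9/4}n$ is $n^{o(1)}$. Markov's inequality gives both claims.

(c) A coordinate has expected count $M_2/2+o(1)$, so its count reaches $M_2$ with probability at most $e^{-M_2/6}$. A nonzero coordinate outside $K$ is deleted with probability at least $1/(3n)$ per step, so it survives with probability at most $e^{-M_2/6}$. Both bounds are $o(1/n)$. Finally, a step at support size $s$ makes a test with probability at most $s/n$. Hence $\EE\sum_t1/s_t\le M_2=O(\log n)$, and Markov's inequality applies.
\end{proof}

\end{document}
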